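\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\e{\varepsilon}
\def\ds{\displaystyle}
\DeclareMathOperator*{\esssup}{ess\,sup}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\bf A sharp threshold between quenching and ignition for a reaction-diffusion equation with arbitrary bounded initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider reaction-diffusion equations of ignition type in $\R^N$, in any dimension, with initial data which are only assumed to be measurable and to range in $[0,1]$. We prove that every such datum has a single critical length scale. If the datum is dilated by a smaller factor, the solution is quenched uniformly in space; if it is dilated by a larger factor, the solution converges locally to the burnt state. No decay, symmetry or recurrence is needed, and no assumption is made on the steady states. The proof rests on a Liouville theorem for ordered pairs of entire solutions. We deduce a sharp transition between finite and infinite spreading speed for flames invading an arbitrary oscillating background whose upper mean is below the ignition temperature. The speed is identified for almost periodic backgrounds and for random ones with a finite range of dependence.
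\end{abstract}


\section{Introduction}

This paper is concerned with the fate, as $t\to+\infty$, of the solutions of
\begin{equation}\label{eq:RD}
\left\{
\begin{array}{l}
\partial_t u=\Delta u+f(u),\quad t>0,\ x\in\R^N,\vspace{3pt}\\
u(0,\cdot)=u_0\in L^\infty(\R^N,[0,1]),
\end{array}
\right.
\end{equation}
in any dimension $N\ge1$, when nothing more is known about $u_0$.

The function $f:[0,1]\to\R$ is Lipschitz-continuous, with Lipschitz constant $K$, and
\begin{equation}\label{hyp:f}
\left\{
\begin{array}{l}
\exists\,\theta\in[0,1),\quad f=0\hbox{ in }[0,\theta]\cup\{1\},\quad f>0\hbox{ in }(\theta,1),\vspace{3pt}\\
\exists\,\rho\in(0,1-\theta),\quad f\hbox{ is nondecreasing in }[\theta,\theta+\rho].
\end{array}
\right.
\end{equation}
In combustion theory, $u$ is a normalized temperature and $\theta$ is the ignition temperature. The value $\theta=0$ is allowed, so that Arrhenius and other degenerate monostable reactions are included.

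A basic question is to decide which initial temperatures start a flame. It has been known since the works of Kanel'~\cite{Ka} and of Aronson and Weinberger~\cite{AW} that, for $\theta>0$, a small hot spot dies out while a large one spreads. That a single critical size separates the two regimes was proved much later by Zlato\v{s}~\cite{Z}, for characteristic functions of intervals. Du and Matano~\cite{DM} extended this to monotone families of compactly supported data on the line. We refer to~\cite{MP,MZ1} for other localized data in dimension~$1$, and to~\cite{ADHR} for a recent account. In higher dimensions, Pol\'a\v{c}ik~\cite{P} obtained sharp thresholds for compactly supported data when the state $0$ is linearly stable, which excludes~\eqref{hyp:f}. For ignition nonlinearities, Muratov and Zhong~\cite{MZ2} studied radially nonincreasing data in $L^2$, with additional assumptions on the steady states when $N\ge3$. Radial compactly supported data were recently treated for the porous medium equation by Zhou~\cite{Zh}, again under an assumption on the steady states when $N\ge3$.

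Much less is known about data which do not decay. Hamel and Sire~\cite{HS} considered data which stay below $\theta$ at infinity. Giletti and Hamel~\cite{GH} allowed them to oscillate around $\theta$ in an asymptotically periodic way, and found a sharp threshold, with respect to the period, between spreading at a finite speed and uniform convergence to~$1$.

The threshold results just mentioned rely on some structure of the data, which provides a finite energy, a finite number of intersections, a reflection property or a compact periodicity cell. A general bounded datum offers none of these. Its solution may fail to converge~\cite{PY}, and hot spots may form at arbitrarily late times and remote places. Our goal is to show that the threshold is nevertheless always sharp. We use the following terminology.

\begin{definition}\label{def:quench}
A solution $u$ of~\eqref{eq:RD} \emph{ignites} if $u(t,\cdot)\to1$ locally uniformly in $\R^N$ as $t\to+\infty$. It is \emph{quenched} if
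$$\limsup_{t\to+\infty}\ \sup_{\R^N}u(t,\cdot)\le\theta,$$
and it is \emph{quenched in finite time} if $\sup_{\R^N}u(T,\cdot)<\theta$ for some $T>0$.
\end{definition}

In the last case, $u$ solves the heat equation for $t\ge T$. Given a profile $v_0\in L^\infty(\R^N,[0,1])$ and a length $L>0$, we call $u_L$ the solution of~\eqref{eq:RD} with
$$u_L(0,x)=v_0\Big(\frac xL\Big).$$
We write $P_t=e^{t\Delta}$ for the heat semigroup, and we define the upper mean of $v_0$ as the monotone limit
$$\overline{v_0}:=\lim_{t\to+\infty}\ \sup_{\R^N}P_tv_0.$$
It is the usual average if $v_0$ is periodic or almost periodic, and it is $0$ if $v_0$ vanishes at infinity. Our main result is the following.

\begin{theorem}\label{th:main}
For every $v_0\in L^\infty(\R^N,[0,1])$, there is $L^*=L^*(v_0)\in[0,+\infty]$ such that
$$u_L\hbox{ is quenched if }0<L<L^*,\qquad u_L\hbox{ ignites if }L>L^*.$$
Moreover, the following properties hold.
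\begin{itemize}
\item[\rm(a)] $L^*<+\infty$ if and only if $\esssup v_0>\theta$. If $0<L^*<+\infty$, then $u_{L^*}$ does not ignite.
\item[\rm(b)] For all $\e>0$ and $\delta>0$, there is $T>0$, depending only on $f$, $N$, $\e$ and $\delta$, such that $u_L\le\theta+\e$ in $[T,+\infty)\times\R^N$ whenever $(1+\delta)L\le L^*$.
\item[\rm(c)] If $\overline{v_0}>\theta$, then $L^*=0$. If $\overline{v_0}<\theta$, then $L^*>0$ and $u_L$ is quenched in finite time for every $L<L^*$.
\end{itemize}
\end{theorem}

The sharp thresholds of~\cite{Z} for ignition nonlinearities and of~\cite{GH} correspond to $v_0=\chi_{[-1,1]}$ and to periodic profiles, respectively. Notice that the time $T$ in~(b) depends neither on $v_0$ nor on $L$. The threshold is also sharp with respect to a uniform preheating.

\begin{theorem}\label{th:preheat}
Let $u_0\in L^\infty(\R^N,[0,1])$. If the solution of~\eqref{eq:RD} is not quenched, then, for every $\eta>0$, the solution with initial datum $\min\{u_0+\eta,1\}$ ignites.
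\end{theorem}

As in~\cite{GH,Z}, dilating the datum amounts to changing the parameter $\lambda>0$ in
\begin{equation}\label{eq:lambda}\tag{$E_\lambda$}
\partial_tu=\Delta u+\lambda f(u).
\end{equation}
Solutions are always understood to range in $[0,1]$, and those defined in $\R\times\R^N$ are called entire. Both theorems follow from a Liouville property for ordered pairs of entire solutions.

\begin{theorem}\label{th:liouville}
Let $0<\lambda\le\mu$, and let $U$ and $V$ be entire solutions of $(E_\lambda)$ and $(E_\mu)$ respectively, with
$$U\le V\ \hbox{ in }\R\times\R^N\quad\hbox{and}\quad\sup V<1.$$
If $\lambda<\mu$, or if $\inf(V-U)>0$, then $U$ is a constant belonging to $[0,\theta]$.
\end{theorem}

A strict pointwise inequality would not be enough in Theorems~\ref{th:preheat} and~\ref{th:liouville}. Indeed, if $N\ge11$ and $f(s)=(s-\theta)^p$ in a right neighborhood of $\theta$ with $p$ large, there is a strictly ordered continuum of nonconstant steady states slightly above $\theta$, see~\cite{GNW}. None of them ignites or is quenched.

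The point of Theorem~\ref{th:liouville} is that it requires no classification of the possible threshold states. We use the sliding method~\cite{BN} and show that all spatial translates of $U$ lie below $V$. The difficulty comes from the region where $U$ is close to its infimum $\alpha$. This region is unbounded and of unknown shape, and the state $\alpha$ is at best neutrally stable, so that the usual maximum principle at infinity is not available. We prove instead that, whenever a translate $\widetilde U$ of $U$ lies below $V$, the inequality improves by itself to $V-\alpha\ge(1+\delta)(\widetilde U-\alpha)$ for some $\delta>0$. A bound on $\nabla\ln(U-\alpha)$ then turns this gain in amplitude into room for further sliding. Comparisons with a slightly amplified solution were used for localized symmetric solutions in~\cite{Z,Zh}, and our gradient bound is obtained by the method of~\cite{CGS,Mo}.

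At the critical length, the behavior depends on the dimension. If $N\ge3$ and $\theta>0$, equation~\eqref{eq:RD} has a positive steady state vanishing at infinity~\cite{BL}. Taking it as $v_0$, one gets $L^*=1$, and $u_{L^*}$ is not quenched. Nothing of this kind happens in low dimensions.

\begin{theorem}\label{th:critical}
Let $N\le2$. Every entire solution $U$ of $(E_1)$ with $\sup U<1$ is constant, and every solution of~\eqref{eq:RD} either ignites or is quenched. If $0<L^*(v_0)<+\infty$, then $\sup_{\R^N}u_{L^*}(t,\cdot)\to\theta$ as $t\to+\infty$.
\end{theorem}

We now turn to the problem of~\cite{GH}, in which a flame invades an oscillating background, and we drop the periodicity.

\begin{assumption}\label{ass:data}
The solution $u$ of~\eqref{eq:RD} ignites, and $u_0(x)-v_0(x/L)\to0$ as $|x|\to+\infty$.
\end{assumption}

For $\alpha\in[0,\theta)$, let $c^*(\alpha)>0$ be the unique speed of the planar traveling front connecting $\alpha$ to $1$. It is a continuous and increasing function of $\alpha$, see~\cite{AW,BNS,GH}. Since only the behavior of $v_0$ at infinity matters here, we set
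$$L^*_\infty:=\lim_{R\to+\infty}L^*\big(v_0\,\chi_{\R^N\setminus B_R}\big)\in[L^*(v_0),+\infty],$$
where $B_R$ is the ball of center $0$ and radius $R$. The limit is monotone by the comparison principle.

\begin{theorem}\label{th:spreading}
Let $v_0\in L^\infty(\R^N,[0,1])$ satisfy $\overline{v_0}<\theta$, and let Assumption~$\ref{ass:data}$ hold.
\begin{itemize}
\item[$(i)$] If $L<L^*_\infty$, then the limits
$$\theta_L^-:=\lim_{t\to+\infty}\liminf_{|x|\to+\infty}u_L(t,x),\qquad\theta_L^+:=\lim_{t\to+\infty}\limsup_{|x|\to+\infty}u_L(t,x)$$
exist and are smaller than $\theta$, and $u$ spreads with a finite speed:
$$\left\{\begin{array}{ll}
\forall\,0\le c<c^*(\theta_L^-), & \ds\lim_{t\to+\infty}\ \inf_{|x|\le ct}u(t,x)=1,\vspace{3pt}\\
\forall\,c>c^*(\theta_L^+), & \ds\theta_L^-\le\liminf_{t\to+\infty}\inf_{|x|\ge ct}u(t,x)\le\limsup_{t\to+\infty}\sup_{|x|\ge ct}u(t,x)\le\theta_L^+.
\end{array}\right.$$
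\item[$(ii)$] If $L>L^*_\infty$, then the burning region becomes unbounded in finite time. More precisely,
$$\lim_{t\to+\infty}\ \limsup_{|x|\to+\infty}u(t,x)=1.$$
\end{itemize}
\end{theorem}

A single spreading speed cannot be expected in general, as shown in~\cite{HS}. It does exist for two natural classes of profiles. We say that $v_0$ is almost periodic if its translates are relatively compact for the norm $\sup_{x}\|\cdot\|_{L^1(x+B_1)}$. This covers all periodic profiles and all Bohr almost periodic ones.

\begin{corollary}\label{cor:ap}
Let $v_0$ be almost periodic, with $\overline{v_0}<\theta<\esssup v_0$. Then $0<L^*<+\infty$, and there is a continuous increasing map $(0,L^*)\ni L\mapsto\theta_L\in(\overline{v_0},\theta)$, converging to $\overline{v_0}$ as $L\to0$, such that, under Assumption~$\ref{ass:data}$:
\begin{itemize}
\item[$(i)$] if $L<L^*$, then $\theta_L^\pm=\theta_L$, so that $u$ spreads from $\theta_L$ to $1$ with the speed $c^*(\theta_L)$;
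\item[$(ii)$] if $L>L^*$, then $u(t,\cdot)\to1$ uniformly in $\R^N$ as $t\to+\infty$.
\end{itemize}
\end{corollary}

In the periodic case, $\theta_L\to\theta$ as $L\to L^*$, see~\cite{GH}: the threshold is reached when the background has heated itself up to the ignition temperature. This mechanism is special to periodic data, and the transition can be abrupt for almost periodic ones.

\begin{proposition}\label{prop:jump}
Let $N\ge1$ and $0<\e<\theta$. There is a uniform limit $v_0$ of continuous periodic functions, satisfying the assumptions of Corollary~$\ref{cor:ap}$, such that $L^*=1$ and $\theta_L\le\e$ for all $L<1$.
\end{proposition}

Lastly, we consider random profiles. These are jointly measurable random fields with values in $[0,1]$, which are stationary and ergodic under the shifts of $\Z^N$.

\begin{corollary}\label{cor:random}
For a random profile $v_0$, the numbers $\overline{v_0}$ and $L^*$ are almost surely constant. Assume that $\overline{v_0}<\theta$ and fix $L>0$. Almost surely, every $u$ satisfying Assumption~$\ref{ass:data}$ has the following properties.
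\begin{itemize}
\item[$(i)$] If $L<L^*$, then the conclusion of Theorem~$\ref{th:spreading}\,(i)$ holds. If in addition $v_0$ has a finite range of dependence, then there is a deterministic $\theta_L<\theta$ such that, for all $0\le c<c^*(\theta_L)<c'<C$,
$$\sup_{|x|\le ct}|u(t,x)-1|\ +\sup_{c't\le|x|\le Ct}|u(t,x)-\theta_L|\to0\ \hbox{ as }t\to+\infty.$$
\item[$(ii)$] If $L>L^*$, then $\inf_{|x|\le ct}u(t,x)\to1$ as $t\to+\infty$, for every $c>0$.
\end{itemize}
\end{corollary}

For instance, place one ball of a fixed small volume, less than $\theta$, in each unit cube of $\Z^N$, at independent and identically distributed positions. If $v_0$ is the characteristic function of the union of these balls, then $0<L^*<+\infty$ and all the conclusions apply.

\begin{remark}
Only the values of $f$ in $[0,\sup V]$ matter in Theorem~\ref{th:liouville}. It therefore applies, after a truncation and a rescaling, to any locally Lipschitz function $f$ on $[0,+\infty)$ which vanishes at $0$, is nondecreasing near $0$, and is positive in $(0,+\infty)$. If a nonnegative solution of $(E_\mu)$ is then global and bounded, the solution of $(E_\lambda)$ with the same datum converges uniformly to $0$ for every $\lambda<\mu$. For related results on subthreshold solutions with convex nonlinearities, see~\cite{QS}.
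\end{remark}

\begin{remark}
The monotonicity of $f$ near $\theta$, which is also assumed in~\cite{DM,GH,Z}, is essential to our proof, and we do not know whether Theorem~\ref{th:main} holds without it. The time $T$ in Theorem~\ref{th:main}\,(b) is obtained by compactness and is not explicit.
\end{remark}

\paragraph{Outline.} Section~\ref{sec:entire} contains the proof of the Liouville property, Theorem~\ref{th:liouville}, together with a local version of it. In Section~\ref{sec:threshold}, we derive Theorems~\ref{th:main} and~\ref{th:preheat} and we treat the critical case in dimensions $1$ and $2$. The spreading results are proved in Section~\ref{sec:spreading}.


\section{Ordered entire solutions}\label{sec:entire}

\subsection{Preliminary estimates}

We first collect some standard facts. By interior parabolic estimates, the solutions of~\eqref{eq:RD} have uniformly bounded gradients for $t\ge1/2$. Any sequence of solutions of~\eqref{eq:lambda}, defined in cylinders exhausting $\R\times\R^N$, has a subsequence converging in $C^{1,2}_{loc}$ to an entire solution. If initial data converge weakly-$*$ in $L^\infty(\R^N)$, then the solutions converge locally uniformly in $(0,+\infty)\times\R^N$, as one sees by passing to the limit in Duhamel's formula.

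For two solutions $u$ and $w$ of~\eqref{eq:RD}, with data $u_0$ and $w_0$, the maximum principle gives
\begin{equation}\label{eq:basic}
P_tu_0\le u(t,\cdot)\le P_tu_0+t\|f\|_\infty,\qquad(u-w)^+(t,\cdot)\le e^{Kt}P_t(u_0-w_0)^+,
\end{equation}
and
\begin{equation}\label{eq:lower}
(w-u)(t,\cdot)\ge e^{-Kt}P_t(w_0-u_0)\quad\hbox{if }u_0\le w_0.
\end{equation}
It also shows that, for a bounded function $Z$ of class $C^{1,2}$ in $[t-s,t]\times\R^N$,
\begin{equation}\label{eq:sub}
\partial_tZ-\Delta Z\le0\ \hbox{ in }\{Z>0\}\quad\Longrightarrow\quad Z^+(t,\cdot)\le P_s\big[Z^+(t-s,\cdot)\big].
\end{equation}
Finally, comparison with the solutions of $\zeta'=\lambda f(\zeta)$ shows that an entire solution $U$ of~\eqref{eq:lambda} satisfies
\begin{equation}\label{eq:inf}
\sup U<1\quad\Longrightarrow\quad\inf_{\R^N}U(t,\cdot)\le\theta\ \hbox{ for all }t\in\R.
\end{equation}

The next two lemmas describe an entire solution near its infimum.

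\begin{lemma}\label{lem:past}
Let $U$ be an entire solution of~\eqref{eq:lambda} and let $\alpha=\inf U$. Then $P_s[U(t-s,\cdot)](x)\to\alpha$ as $s\to+\infty$, for every $(t,x)\in\R\times\R^N$.
\end{lemma}

\begin{proof}
For $t>\tau$, set $H_\tau(t,\cdot)=P_{t-\tau}[U(\tau,\cdot)]$. Since $f\ge0$, one has $\alpha\le H_\tau\le U$, and $H_\tau$ is nondecreasing in $\tau$. Its limit as $\tau\to-\infty$ is a bounded entire solution of the heat equation, hence a constant. This constant lies between $\alpha$ and $U$, and is thus equal to $\alpha$.
\end{proof}

\begin{lemma}\label{lem:gradient}
Let $U$ be an entire solution of~\eqref{eq:lambda} with $\alpha:=\inf U\le\theta$. Then
$$|\nabla U|\le2\sqrt{\lambda K}\,(U-\alpha)\ \hbox{ in }\R\times\R^N.$$
\end{lemma}

\begin{proof}
Write $g=\lambda f$ and $k=\sqrt{\lambda K}$, so that $0\le g(s)\le k^2(s-\alpha)$ in $[\alpha,1]$. For $\eta>0$, let $p_\eta$ solve
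$$p_\eta'(s)=2k-\frac{g(s)}{p_\eta(s)},\qquad p_\eta(\alpha)=\eta.$$
As long as $p_\eta(s)>k(s-\alpha)$, there holds $k\le p_\eta'(s)\le2k$. Hence $p_\eta$ is defined and of class $C^{1,1}$ in $[\alpha,1]$, it depends continuously on $\eta$ in the uniform norm, and
\begin{equation}\label{eq:p}
\eta+k(s-\alpha)\le p_\eta(s)\le\eta+2k(s-\alpha).
\end{equation}
Let $I$ be the set of all $\eta>0$ such that $|\nabla U|\le p_\eta(U)$ in $\R\times\R^N$. It is closed in $(0,+\infty)$, and it is not empty because $\nabla U$ is bounded. It is enough to prove that $I$ is open. Indeed, $I$ is then equal to $(0,+\infty)$, and one concludes by letting $\eta\to0$ in~\eqref{eq:p}.

Let $\eta\in I$ and $p=p_\eta$. We claim that $\inf\,(p(U)-|\nabla U|)>0$, which implies that $\eta$ is an interior point of $I$. If the claim fails, a sequence of translates of $U$ converges to an entire solution $W$, ranging in $[\alpha,1]$, such that $|\nabla W|\le p(W)$ everywhere, with equality at $(0,0)$. For some unit vector $e$, the bounded function
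$$Q:=p(W)-\partial_eW$$
then satisfies
$$Q\ge p(W)-|\nabla W|\ge0\quad\hbox{and}\quad Q(0,0)=0.$$
By the chain rule for Lipschitz functions, there is a measurable function $a$ with $|a|\le k^2$ and $\nabla[g(W)]=a\nabla W$ almost everywhere. Thus
$$\nabla[p'(W)]=b\,\nabla W,\quad\hbox{where }\ b:=-\frac{a}{p(W)}+\frac{g(W)\,p'(W)}{p(W)^2}\ \hbox{ is bounded}.$$
In the sense of distributions, one has $(\partial_t-\Delta)\partial_eW=a\,\partial_eW$ and
$$(\partial_t-\Delta)[p(W)]=p'(W)g(W)-b|\nabla W|^2=a\,p(W)+b\big(p(W)^2-|\nabla W|^2\big).$$
Therefore, for some constant $C$,
$$(\partial_t-\Delta)Q=aQ+b\big(p(W)+|\nabla W|\big)\big(p(W)-|\nabla W|\big)\ge-CQ.$$
It follows that $0=Q(0,0)\ge e^{-C}P_1[Q(-1,\cdot)](0)$, whence $Q(-1,\cdot)\equiv0$. But then $\partial_eW(-1,\cdot)\ge\eta$ in $\R^N$, which is impossible since $W$ is bounded.
\end{proof}

\subsection{Proof of Theorem~\ref{th:liouville}}

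\begin{proof}[Proof of Theorem~$\ref{th:liouville}$]
Let $\alpha=\inf U$ and $\gamma=\inf(V-U)\ge0$. By~\eqref{eq:inf}, $\alpha\le\theta$. The set
$$S:=\big\{z\in\R^N\ |\ U(t,x+z)\le V(t,x)\hbox{ for all }(t,x)\in\R\times\R^N\big\}$$
is closed and contains $0$. We shall prove that it is open. Fix $z\in S$ and write $\widetilde U=U(\cdot,\cdot+z)$.

\smallbreak
{\it Step 1: a uniform gap in the hot region.} We claim that there is $\kappa>0$ such that
\begin{equation}\label{eq:hot}
V-\widetilde U\ge\kappa\quad\hbox{in }\{V\ge\theta+\rho\}.
\end{equation}
Otherwise, there are points $(t_n,x_n)$ at which $V\ge\theta+\rho$ and along which $V-\widetilde U\to0$. Up to a subsequence, the translates of $U$ and $V$ by $(t_n,x_n)$ converge to entire solutions $U_\infty$ and $V_\infty$. The function $D=V_\infty-U_\infty(\cdot,\cdot+z)$ is nonnegative and vanishes at $(0,0)$. Furthermore, $s:=V_\infty(0,0)$ belongs to $[\theta+\rho,\sup V]$, so that $f(s)>0$.

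If $\lambda<\mu$, then $\partial_tD-\Delta D=(\mu-\lambda)f(s)>0$ at $(0,0)$, which cannot hold at a minimum point. If $\lambda=\mu$, then $\gamma>0$, and the strong maximum principle gives $D(0,\cdot)\equiv0$. Hence
$$U_\infty(0,x+z)=V_\infty(0,x)\ge U_\infty(0,x)+\gamma\ \hbox{ for all }x\in\R^N.$$
By iteration, this contradicts the boundedness of $U_\infty$. The claim~\eqref{eq:hot} follows.

\smallbreak
{\it Step 2: a gain in amplitude in the whole space.} Let us show that, for some $\delta>0$,
\begin{equation}\label{eq:gain}
V-\alpha\ge(1+\delta)(\widetilde U-\alpha)\ \hbox{ in }\R\times\R^N.
\end{equation}
Assume first that $\lambda<\mu$, and set
$$\delta=\min\Big\{\kappa,\frac\mu\lambda-1\Big\},\qquad Z=\widetilde U+\delta(\widetilde U-\alpha)-V.$$
By~\eqref{eq:hot}, one has $\widetilde U\le V<\theta+\rho$ wherever $Z>0$. Since $f$ is nonnegative and nondecreasing in $[0,\theta+\rho]$, it follows that
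$$\partial_tZ-\Delta Z=(1+\delta)\lambda f(\widetilde U)-\mu f(V)\le0\quad\hbox{in }\{Z>0\}.$$
On the other hand, $Z^+\le\delta(\widetilde U-\alpha)$ because $\widetilde U\le V$. By~\eqref{eq:sub} and Lemma~\ref{lem:past},
$$Z^+(t,x)\le\delta\,P_s\big[\widetilde U(t-s,\cdot)-\alpha\big](x)\to0\ \hbox{ as }s\to+\infty.$$
Thus $Z\le0$, which is~\eqref{eq:gain}.

If $\lambda=\mu$, set $\delta=\min\{\kappa,\gamma\}$ and $Z=\widetilde U+\delta-V$. As before, $\partial_tZ-\Delta Z\le0$ in $\{Z>0\}$. Moreover $Z^+\le\widetilde U-\alpha$, because $V\ge\alpha+\gamma$. The same argument gives $V\ge\widetilde U+\delta$, which implies~\eqref{eq:gain}.

\smallbreak
{\it Step 3: conclusion.} Let $h\in\R^N$ be such that $2\sqrt{\lambda K}\,|h|\le\ln(1+\delta)$. Lemma~\ref{lem:gradient} and~\eqref{eq:gain} yield
$$U(t,x+z+h)-\alpha\le e^{2\sqrt{\lambda K}|h|}\big(\widetilde U(t,x)-\alpha\big)\le V(t,x)-\alpha$$
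for all $(t,x)$, that is, $z+h\in S$. The set $S$ is then open, whence $S=\R^N$. Together with~\eqref{eq:inf} applied to $V$, this gives
$$\sup_{\R^N}U(t,\cdot)\le\inf_{\R^N}V(t,\cdot)\le\theta\ \hbox{ for all }t\in\R.$$
Consequently $U$ is a bounded entire solution of the heat equation, and it is constant.
\end{proof}

We will use Theorem~\ref{th:liouville} through the following interior estimate, which involves neither initial nor boundary conditions.

\begin{corollary}\label{cor:local}
Let $0<\lambda<\mu$ and $\e>0$. There is $R>0$, depending only on $f$, $N$, $\lambda$, $\mu$ and $\e$, such that, if $u$ and $v$ solve $(E_\lambda)$ and $(E_\mu)$ in $(-R,R)\times B_R$ and satisfy $u\le v\le1-\e$ there, then $u(0,0)\le\theta+\e$.
\end{corollary}

\begin{proof}
Otherwise, a sequence of counterexamples with $R\to+\infty$ has a subsequence converging to entire solutions $U\le V\le1-\e$ with $U(0,0)\ge\theta+\e$. This contradicts Theorem~\ref{th:liouville}.
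\end{proof}


\section{Sharp thresholds}\label{sec:threshold}

We recall from~\cite{AW} the following ignition criterion. For every $\sigma\in(\theta,1)$, there is $R_\sigma>0$ such that, for any solution $u$ of~\eqref{eq:RD},
\begin{equation}\label{eq:AW}
u(t_0,\cdot)\ge\sigma\hbox{ in a ball of radius }R_\sigma\hbox{ for some }t_0\ge0\quad\Longrightarrow\quad u\hbox{ ignites}.
\end{equation}
It implies that solutions which do not ignite stay uniformly away from $1$.

\begin{lemma}\label{lem:eps0}
There is $\e_0>0$, depending only on $f$ and $N$, such that a solution $u$ of~\eqref{eq:RD} ignites if and only if $u(t,x)>1-\e_0$ for some $t\ge1$ and $x\in\R^N$.
\end{lemma}

\begin{proof}
The condition is necessary for any $\e_0>0$. If it were sufficient for none, there would be solutions $u_n$ which do not ignite and points $(t_n,x_n)$ with $t_n\ge1$ and $u_n(t_n,x_n)\to1$. Applying~\eqref{eq:lower} to $u_n$ and to the constant $1$, we get $P_{1/2}[1-u_n(t_n-1/2,\cdot)](x_n)\to0$. By the uniform gradient bound, $u_n(t_n-1/2,x_n+\cdot)\to1$ locally uniformly. This contradicts~\eqref{eq:AW}.
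\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

In the next lemma, $u^\lambda$ denotes the solution of~\eqref{eq:lambda} with initial datum $u_0$. Since $f\ge0$, the maximum principle gives
\begin{equation}\label{eq:continuity}
0\le u^\mu(t,\cdot)-u^\lambda(t,\cdot)\le(\mu-\lambda)\,\|f\|_\infty\,t\,e^{\lambda Kt}\quad\hbox{for }0<\lambda\le\mu.
\end{equation}

\begin{lemma}\label{lem:quench}
Let $u_0\in L^\infty(\R^N,[0,1])$.
\begin{itemize}
\item[$(i)$] Let $1\le\lambda<\mu$ and $\e>0$. There is $T>0$, independent of $u_0$, such that, if $u^\mu$ does not ignite, then $u^\lambda\le\theta+\e$ for $t\ge T$.
\item[$(ii)$] Let $\nu>1$ and $t_1>0$. If $u^\nu\le\theta+\rho$ for $t\ge t_1$, then
\begin{equation}\label{eq:amplify}
u^\nu(t,\cdot)\ge u^1(t,\cdot)+\delta\,\big(u^1(t,\cdot)-P_tu_0\big)\ \hbox{ for all }t>0,\quad\hbox{where }\delta=(\nu-1)e^{-\nu Kt_1}.
\end{equation}
\item[$(iii)$] Let $\mu>1$, $M<\theta$ and $t_0>0$. There are $T>0$ and $\beta<\theta$, independent of $u_0$, such that, if $P_{t_0}u_0\le M$ and $u^\mu$ does not ignite, then $u^1\le\beta$ for $t\ge T$.
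\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ The function $u^\mu(t/\mu,x/\sqrt\mu)$ solves $(E_1)$. By Lemma~\ref{lem:eps0}, $u^\lambda\le u^\mu\le1-\e_0$ for $t\ge1$. We can then take $T=1+R$, where $R$ is given by Corollary~\ref{cor:local} with $\min\{\e,\e_0\}$ in place of $\e$.

$(ii)$ The nonnegative function $w=u^\nu-u^1$ satisfies
$$\partial_tw-\Delta w=(\nu-1)f(u^1)+\nu\big(f(u^\nu)-f(u^1)\big)\ge(\nu-1)f(u^1)-\nu K\chi_{\{t<t_1\}}\,w.$$
Hence $\widetilde w=e^{\nu K\min\{t,t_1\}}w$ satisfies $\partial_t\widetilde w-\Delta\widetilde w\ge(\nu-1)f(u^1)$. By Duhamel's formula, $\widetilde w\ge(\nu-1)(u^1-P_tu_0)$, and~\eqref{eq:amplify} follows.

$(iii)$ Let $\nu=\sqrt\mu$. By $(i)$, the assumption of $(ii)$ holds with a time $t_1$ independent of $u_0$. Let $\delta$ be as in~\eqref{eq:amplify} and let $\e=\delta(\theta-M)/2$. By $(i)$ again, there is $T\ge t_0$, independent of $u_0$, such that $u^\nu\le\theta+\e$ for $t\ge T$. For such $t$, inequality~\eqref{eq:amplify} gives
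$$u^1(t,\cdot)\le\frac{\theta+\e+\delta M}{1+\delta}=:\beta<\theta,$$
which is the desired bound.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{th:main}$]
{\it Step 1: the threshold.} If $u_0=v_0(\cdot/L)$ and $k>0$, then
\begin{equation}\label{eq:scaling}
u^{k^2}(t,x)=u_{kL}(k^2t,kx).
\end{equation}
By~\eqref{eq:continuity} and~\eqref{eq:scaling}, if $u_L$ ignites, then so does $u_{kL}$ for every $k>1$. In that case one also has $u_L(t,0)>1-\e_0$ for some $t\ge2$. Then~\eqref{eq:continuity} and Lemma~\ref{lem:eps0} show that $u_{kL}$ ignites for all $k$ close to $1$. The set of all $L>0$ for which $u_L$ ignites is therefore of the form $(L^*,+\infty)$, with $L^*\in[0,+\infty]$.

If $(1+\delta)L\le L^*$, then $u_{(1+\delta)L}$ does not ignite. Lemma~\ref{lem:quench}\,$(i)$, with $\lambda=1$ and $\mu=(1+\delta)^2$, gives property~(b). In particular, $u_L$ is quenched for every $L<L^*$.

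\smallbreak
{\it Step 2: properties {\rm(a)} and {\rm(c)}.} From~\eqref{eq:basic},
\begin{equation}\label{eq:heat}
P_tv_0(x)\le u_L(L^2t,Lx)\le P_tv_0(x)+L^2t\,\|f\|_\infty.
\end{equation}
If $\esssup v_0\le\theta$, then $u_L\le\theta$ and $L^*=+\infty$. Otherwise, there are $t>0$ and $\sigma\in(\theta,1)$ such that $P_tv_0\ge\sigma$ in some ball. By~\eqref{eq:heat} and~\eqref{eq:AW}, $u_L$ then ignites for large $L$. With Step~1, this proves~(a).

If $\overline{v_0}>\theta$, then~\eqref{eq:heat} shows that no $u_L$ is quenched, whence $L^*=0$. If $\overline{v_0}<\theta$, then $M:=\sup P_\tau v_0<\theta$ for some $\tau>0$. By~\eqref{eq:heat}, $u_L$ is quenched in finite time for small $L$, so that $L^*>0$. For any $L<L^*$, choose $k>1$ with $kL<L^*$. Lemma~\ref{lem:quench}\,$(iii)$, with $\mu=k^2$ and $t_0=L^2\tau$, shows that $u_L$ is quenched in finite time.
\end{proof}

\subsection{Proof of Theorem~\ref{th:preheat}}

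\begin{proof}[Proof of Theorem~$\ref{th:preheat}$]
We may take $\eta\le1$. Assume that the solution $v$ with datum $\min\{u_0+\eta,1\}$ does not ignite, and let us show that $u$ is quenched. By Lemma~\ref{lem:eps0}, $u\le v\le1-\e_0$ for $t\ge1$. Since $v(0,\cdot)-u_0\ge\eta(1-u_0)$, it follows from~\eqref{eq:lower} and~\eqref{eq:basic} that
$$(v-u)(1,\cdot)\ge e^{-K}\eta\,(1-P_1u_0)\ge e^{-K}\eta\,\big(1-u(1,\cdot)\big)\ge e^{-K}\eta\,\e_0.$$
As $\nabla u(1,\cdot)$ is bounded, the comparison principle provides $r>0$ such that
\begin{equation}\label{eq:shift}
u(t,x+z)\le v(t,x)\quad\hbox{for all }t\ge1,\ x\in\R^N\hbox{ and }|z|\le r.
\end{equation}

We claim that there are $t_1\ge1$ and $\gamma>0$ such that $v-u\ge\gamma$ wherever $t\ge t_1$ and $v\ge\theta+\rho$. If not, translating along a suitable sequence $(t_n,x_n)$ with $t_n\to+\infty$, we obtain entire solutions $U\le V\le1-\e_0$ of $(E_1)$ with $U(0,0)=V(0,0)\ge\theta+\rho$. By the strong maximum principle, $U(0,\cdot)\equiv V(0,\cdot)$. Then~\eqref{eq:shift} gives $U(0,x+z)\le U(0,x)$ for all $x$ and $|z|\le r$. Thus $U(0,\cdot)$ is a constant larger than $\theta$, which contradicts~\eqref{eq:inf}.

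By~\eqref{eq:lower}, we can decrease $\gamma$ so that $(v-u)(t_1,\cdot)\ge\gamma$ in $\R^N$ as well. Let $Z=u+\gamma-v$. Wherever $t\ge t_1$ and $Z>0$, one has $u\le v<\theta+\rho$, and hence $\partial_tZ-\Delta Z\le0$. From~\eqref{eq:sub}, we infer that $v\ge u+\gamma$ for all $t\ge t_1$.

If $u$ were not quenched, a further passage to the limit would give entire solutions $U$ and $V$ with $U+\gamma\le V\le1-\e_0$ and $U(0,0)>\theta$. This is ruled out by Theorem~\ref{th:liouville}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:critical}}

We use a localized energy estimate, in the spirit of~\cite{GS,Q}.

\begin{proof}[Proof of Theorem~$\ref{th:critical}$]
Let $U$ be an entire solution of $(E_1)$ with $\sup U<1$. Set $W=U-\inf U$ and $F(s)=\int_0^sf$. By~\eqref{hyp:f}, $F\le Cf$ in $[0,\sup U]$. Here and below, $C$ denotes constants independent of $R$ and $r$. Let
$$Q_R=(-R^2,R^2)\times B_R,\qquad\omega(R)=\sup_{|t|\le R^2}R^{-N}\int_{B_R}W(t,x)\,dx\le C.$$

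{\it Step 1: a bound on the dissipation.} Fix a nonnegative function $\varphi\in C_c^\infty(Q_1)$ equal to $1$ in $Q_{1/2}$, and let $\varphi_R(t,x)=\varphi(t/R^2,x/R)$. Testing the equation with $\varphi_R$ and with $W\varphi_R$ gives
$$\iint f(U)\varphi_R=-\iint W(\partial_t+\Delta)\varphi_R$$
and
$$\iint|\nabla U|^2\varphi_R=\iint f(U)W\varphi_R+\frac12\iint W^2(\partial_t+\Delta)\varphi_R.$$
Since $0\le W\le1$, it follows that
$$\iint_{Q_{R/2}}\big(|\nabla U|^2+F(U)\big)\le CR^N\omega(R).$$
Testing now with $\psi^2\partial_tU$, where $\psi=\varphi_{R/2}$, we get
$$\iint(\partial_tU)^2\psi^2=\iint\Big(\frac{|\nabla U|^2}2-F(U)\Big)\partial_t(\psi^2)-2\iint\psi\,\partial_tU\,\nabla U\cdot\nabla\psi.$$
Young's inequality then yields
\begin{equation}\label{eq:dissipation}
\iint_{Q_{R/4}}(\partial_tU)^2\le CR^{N-2}\omega(R).
\end{equation}

{\it Step 2: $U$ is constant.} If $N=1$, then~\eqref{eq:dissipation} gives $\partial_tU\equiv0$. If $N=2$, it gives $\partial_tU\in L^2(\R\times\R^2)$. In that case, for $0<r<R$, we bound $W$ by $1$ in $B_r$ and we integrate $\partial_tU$ from time $-R^2$ in $B_R\setminus B_r$. By the Cauchy--Schwarz inequality,
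$$\omega(R)\le\frac{\pi r^2}{R^2}+R^{-2}\int_{B_R}W(-R^2,x)\,dx+C\Big(\iint_{\R\times(\R^2\setminus B_r)}(\partial_tU)^2\Big)^{1/2}.$$
The second term is at most $C\,P_{R^2}[W(-R^2,\cdot)](0)$, which tends to $0$ as $R\to+\infty$ by Lemma~\ref{lem:past}. Letting $R\to+\infty$ and then $r\to+\infty$, we get $\omega(+\infty)=0$. Hence $\partial_tU\equiv0$ by~\eqref{eq:dissipation}. In both cases, $U$ is a bounded superharmonic function in $\R^N$ with $N\le2$, and it is constant.

\smallbreak
{\it Step 3: the Cauchy problem.} If a solution $u$ of~\eqref{eq:RD} neither ignites nor is quenched, then, by Lemma~\ref{lem:eps0}, some of its translates converge to an entire solution $U\le1-\e_0$ with $U(0,0)>\theta$. By Step~2, $U$ is a constant in $(\theta,1)$, which is impossible.

In particular, $u_{L^*}$ is quenched if $0<L^*<+\infty$. It is not quenched in finite time, since otherwise the same would hold for slightly larger $L$, by~\eqref{eq:continuity} and~\eqref{eq:scaling}. Thus $\sup_{\R^N}u_{L^*}(t,\cdot)\to\theta$.
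\end{proof}


\section{Spreading properties}\label{sec:spreading}

In this section $\theta>0$, and we fix $\sigma\in(\theta,1)$. We use two classical spreading results~\cite{AW,Ka}, valid for every $\alpha\in[0,\theta)$. The solution $\underline z_\alpha$ of~\eqref{eq:RD} with datum $\sigma\chi_{B_{R_\sigma}}+\alpha\chi_{\R^N\setminus B_{R_\sigma}}$ satisfies
\begin{equation}\label{eq:S1}
\lim_{t\to+\infty}\ \inf_{|x|\le ct}\underline z_\alpha(t,x)=1\quad\hbox{for }0\le c<c^*(\alpha).
\end{equation}
The one-dimensional solution $\overline z_\alpha$ with datum $\chi_{(-\infty,0)}+\alpha\chi_{[0,+\infty)}$ satisfies
\begin{equation}\label{eq:S2}
\lim_{t\to+\infty}\ \sup_{y\ge ct}\overline z_\alpha(t,y)=\alpha\quad\hbox{for }c>c^*(\alpha).
\end{equation}
We also set $c_0=3\sqrt K$, so that
\begin{equation}\label{eq:tail}
\sup_{0<\tau\le t}e^{K\tau}P_\tau\big[\chi_{\R^N\setminus B_{c_0t-R}}\big](0)\to0\ \hbox{ as }t\to+\infty,\ \hbox{ for every }R\ge0.
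\end{equation}
Lastly, we note a consequence of~\eqref{eq:basic}: if the difference of two initial data vanishes at infinity, then so does the difference of the solutions at each positive time.

\subsection{Proof of Theorem~\ref{th:spreading}}

The following lemma adapts the comparison argument of~\cite{GH,HS} to backgrounds which are only controlled in cones, as is needed in the random case.

\begin{lemma}\label{lem:cone}
Let $u$ and $b$ be solutions of~\eqref{eq:RD} such that $u$ ignites, $b$ is quenched in finite time, and $u(0,x)-b(0,x)\to0$ as $|x|\to+\infty$. Then
\begin{equation}\label{eq:ub}
\liminf_{t\to+\infty}\ \inf_{\R^N}(u-b)(t,\cdot)\ge0,\qquad\limsup_{t\to+\infty}\sup_{|x|\ge c_0t}(u-b)(t,x)\le0.
\end{equation}
Furthermore, let $0\le\alpha^-\le\alpha^+<\theta$ be such that, for every $C>0$,
$$\alpha^-\le\liminf_{t\to+\infty}\inf_{|x|\le Ct}b(t,x)\le\limsup_{t\to+\infty}\sup_{|x|\le Ct}b(t,x)\le\alpha^+.$$
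Then, for all $0\le c<c^*(\alpha^-)$ and $c^*(\alpha^+)<c'<C$,
$$\lim_{t\to+\infty}\ \inf_{|x|\le ct}u(t,x)=1,\qquad\limsup_{t\to+\infty}\sup_{c't\le|x|\le Ct}u(t,x)\le\alpha^+.$$
\end{lemma}

\begin{proof}
Let $T>0$ be such that $\sup b(T,\cdot)<\theta$. For $t>T$, one has $(u-b)(t,\cdot)\ge P_{t-T}[(u-b)(T,\cdot)]$. The right-hand side tends to $0$ uniformly, because $(u-b)(T,\cdot)$ vanishes at infinity. Next, for small $\e>0$, the function $b+\e$ is a solution for $t\ge T$, and $(u-b-\e)^+(T,\cdot)$ has compact support. The second part of~\eqref{eq:ub} then follows from~\eqref{eq:basic} and~\eqref{eq:tail}.

Take $\alpha\in(\alpha^+,\theta)$ and $\gamma\in(0,1)$ with $c^*(\alpha)+c_0\gamma<c'$. For large $t$,~\eqref{eq:ub} gives $u(\gamma t,x)\le\alpha$ for $c_0\gamma t\le|x|\le(C+c_0)t$. Hence, for every unit vector $e$,
$$u(\gamma t,x)\le\overline z_\alpha(0,x\cdot e-c_0\gamma t)+\chi_{\{|x|>(C+c_0)t\}}\ \hbox{ in }\R^N.$$
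We apply~\eqref{eq:basic} between the times $\gamma t$ and $t$, and then choose $e=x/|x|$. By~\eqref{eq:tail} and~\eqref{eq:S2}, uniformly for $c't\le|x|\le Ct$,
$$u(t,x)\le\overline z_\alpha\big((1-\gamma)t,|x|-c_0\gamma t\big)+o(1)\le\alpha+o(1)\ \hbox{ as }t\to+\infty.$$
The upper bound follows by letting $\alpha\to\alpha^+$.

For the lower bound, take $\alpha=0$ if $\alpha^-=0$, and $\alpha\in(0,\alpha^-)$ otherwise, together with $\gamma\in(0,1)$, in such a way that $c<(1-\gamma)c^*(\alpha)$. Since $u$ ignites,~\eqref{eq:ub} shows that $u(\gamma t,\cdot)\ge\underline z_\alpha(0,\cdot)$ in $B_{(c+c_0)t}$ for large $t$. As above, $u(t,x)\ge\underline z_\alpha((1-\gamma)t,x)-o(1)$ uniformly for $|x|\le ct$. We conclude by~\eqref{eq:S1}.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{th:spreading}$]
{\it Step 1: the case $L<L^*_\infty$.} Choose $R$ such that $L<L^*(v_0\chi_{\R^N\setminus B_R})$, and let $b$ be the solution with datum $(v_0\chi_{\R^N\setminus B_R})(\cdot/L)$. By Theorem~\ref{th:main}\,(c), $\sup b(T,\cdot)<\theta$ for some $T>0$. Thus $b$ solves the heat equation for $t\ge T$, and the monotone limits
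$$\alpha^-=\lim_{t\to+\infty}\inf_{\R^N}b(t,\cdot),\qquad\alpha^+=\lim_{t\to+\infty}\sup_{\R^N}b(t,\cdot)<\theta$$
exist. The heat flow of a bounded, compactly supported function tends uniformly to $0$. Hence
$$\alpha^+\le\limsup_{|x|\to+\infty}b(t,x)\le\sup_{\R^N}b(t,\cdot)\ \hbox{ for all }t\ge T,$$
and symmetrically for $\alpha^-$. Since $(u_L-b)(t,\cdot)$ vanishes at infinity, the limits $\theta_L^\pm$ exist and are equal to $\alpha^\pm$. Statement~$(i)$ now follows from Lemma~\ref{lem:cone}, the region $|x|\ge c_0t$ being covered by~\eqref{eq:ub}.

\smallbreak
{\it Step 2: the case $L>L^*_\infty$.} We claim that
\begin{equation}\label{eq:far}
\limsup_{|x|\to+\infty}u_L(t_1,x)>1-\e_0\quad\hbox{for some }t_1\ge1.
\end{equation}
Assume not. Let $\ell\in(L^*_\infty,L)$ and $k=L/\ell$. Choose $t_0>0$ and $M<\theta$ with $P_{t_0}[v_0(\cdot/\ell)]\le M$, and let $T$ and $\beta<\theta$ be given by Lemma~\ref{lem:quench}\,$(iii)$ with $\mu=k^2$.

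Consider any sequence with $|x_n|\to+\infty$. Up to a subsequence, $v_0((\cdot+x_n)/\ell)$ converges weakly-$*$ to some $w_0$, and $P_{t_0}w_0\le M$. By~\eqref{eq:scaling}, the solution of $(E_\mu)$ with datum $w_0$ is the limit of $u_L(k^2t,kx+kx_n)$. It is then at most $1-\e_0$ for $t\ge1$, and it does not ignite. Lemma~\ref{lem:quench}\,$(iii)$, applied to $w_0$, gives $\lim_n u_\ell(T,x_n)\le\beta$. As the sequence was arbitrary,
$$\limsup_{|x|\to+\infty}u_\ell(T,x)\le\beta<\theta.$$
At time $T$, the solution with datum $(v_0\chi_{\R^N\setminus B_R})(\cdot/\ell)$ lies below $u_\ell(T,\cdot)$, and it tends to $0$ locally uniformly as $R\to+\infty$. It is therefore quenched in finite time for large $R$. Hence $\ell\le L^*_\infty$, a contradiction.

By~\eqref{eq:far} and Lemma~\ref{lem:eps0}, there is a sequence with $|x_n|\to+\infty$ such that $u_L(\cdot,\cdot+x_n)$ converges to a solution $w$ of~\eqref{eq:RD} which ignites. By Assumption~\ref{ass:data},
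$$\limsup_{|x|\to+\infty}u(t,x)=\limsup_{|x|\to+\infty}u_L(t,x)\ge w(t,0)\to1\ \hbox{ as }t\to+\infty.$$
This proves~$(ii)$.
\end{proof}

\subsection{Almost periodic profiles}

If $v_0$ is almost periodic, then~\eqref{eq:basic} shows that, for $t>0$, the translates of $u_L(t,\cdot)$ are relatively compact in the uniform norm. Thus $u_L(t,\cdot)$ is Bohr almost periodic, and so is $P_tv_0$. We recall that the heat flow of a Bohr almost periodic function converges uniformly to its mean. This mean is positive if the function is nonnegative and not identically zero. In particular, the mean of $u_L(t,\cdot)$ is nondecreasing in $t$.

\begin{proof}[Proof of Corollary~$\ref{cor:ap}$]
By Theorem~\ref{th:main}, $0<L^*<+\infty$. If $L<L^*$, then $u_L$ eventually solves the heat equation, and it converges uniformly to a constant $\theta_L<\theta$. Statement~$(i)$ follows from Theorem~\ref{th:spreading}.

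Since $\esssup v_0>\theta$, the function $f(u_L)$ is not identically zero in $(0,1)\times\R^N$. Hence $u_L(1,\cdot)-P_1[u_L(0,\cdot)]$ has a positive mean, and $\theta_L>\overline{v_0}$. For $L<L'<L^*$, we apply~\eqref{eq:amplify} with $\nu=(L'/L)^2$ and let $t\to+\infty$. This gives
$$\theta_{L'}\ge\theta_L+\delta(\theta_L-\overline{v_0})>\theta_L.$$
To prove the continuity, let $0<\e<\theta-\theta_L$ and choose $T$ with $\|u_L(T,\cdot)-\theta_L\|_\infty<\e$. By~\eqref{eq:continuity} and~\eqref{eq:scaling}, $\|u_{kL}(k^2T,\cdot)-\theta_L\|_\infty<\e$ for $k$ close to $1$, whence $|\theta_{kL}-\theta_L|\le\e$. In the same way,~\eqref{eq:heat} shows that $\theta_L\to\overline{v_0}$ as $L\to0$.

If $L>L^*$, then $u_L(t_1,\cdot)\ge(1+\sigma)/2$ in $B_{R_\sigma}$ for some $t_1>0$. The function $u_L(t_1,\cdot)$ is almost periodic and $(u-u_L)(t_1,\cdot)$ vanishes at infinity. Hence there is $r>0$ such that every ball of radius $r$ contains a point $y$ with $u(t_1,\cdot)\ge\sigma$ in $y+B_{R_\sigma}$. By comparison and~\eqref{eq:S1},
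$$\inf_{\R^N}u(t_1+t,\cdot)\ge\inf_{B_r}\underline z_0(t,\cdot)\to1\ \hbox{ as }t\to+\infty,$$
which is~$(ii)$.
\end{proof}

\begin{proof}[Proof of Proposition~$\ref{prop:jump}$]
The profile will contain hot spots which are closer and closer to critical, but more and more sparse. Let $\phi:\R^N\to[0,1]$ be continuous, compactly supported and equal to $1$ in $B_{R_\sigma}$, and let $d_n=2^{-n}\sigma$. Call a datum \emph{cold} if its solution is quenched in finite time. This property is preserved by decreasing the datum, and by small uniform perturbations. We construct continuous periodic functions $w_n\ge0$, with $w_n\le w_{n+1}\le w_n+d_{n+1}$, such that:
\begin{enumerate}
\item[(1)] the solution with datum $w_n$ has a supremum smaller than $\e$ at some time;
\item[(2)] $\sup w_n+d_n\le\sigma$, and $w_n+d_n\phi$ is not cold.
\end{enumerate}
By~\eqref{eq:AW}, we can start with $w_0=0$. Assume that $w_n$ is constructed and is $\ell_n\Z^N$-periodic. If $w_n+d_{n+1}\phi$ is not cold, we take $w_{n+1}=w_n$.

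Otherwise, the solutions with data $w_n$ and $w_n+d_{n+1}\phi$ both eventually solve the heat equation, and their difference vanishes at infinity. By~(1), the second one has a supremum smaller than $\e$ at some time $T$. We then set
$$w_{n+1}=w_n+d_{n+1}\sum_{z\in\Z^N}\phi(\cdot-\ell z),$$
where $\ell$ is a large multiple of $\ell_n$. In any ball of radius $\ell/4$, the function $w_{n+1}$ coincides with a translate of $w_n+d_{n+1}\phi$. By~\eqref{eq:basic}, property~(1) thus holds at time $T$ if $\ell$ is large enough. Property~(2) holds because $\sup w_{n+1}\le\sup w_n+d_{n+1}$ and $w_{n+1}+d_{n+1}\phi\ge w_n+d_n\phi$.

Let $v_0$ be the uniform limit of the $w_n$. By~(1), the solution with datum $w_n$ has mean at most $\e$ at all times. By~\eqref{eq:basic}, the same is true of $u_1$. Hence $\overline{v_0}\le\e<\theta$. Moreover $u_1$ does not ignite, since it would otherwise converge to $1$ uniformly, by the last argument of the previous proof. Thus $L^*\ge1$.

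On the other hand, $v_0+d_n\phi\ge w_n+d_n\phi$ is not cold for any large $n$, so that $v_0$ is not cold. Theorem~\ref{th:main}\,(c) gives $L^*\le1$. Therefore $L^*=1$, and $\esssup v_0>\theta$. Lastly, for $L<1$, one has $u_L(t,x)\le u_1(t/L^2,x/L)$ by~\eqref{eq:continuity} and~\eqref{eq:scaling}. Taking means, we get $\theta_L\le\e$.
\end{proof}

\subsection{Random profiles}

\begin{proof}[Proof of Corollary~$\ref{cor:random}$]
The quantities $\overline{v_0}$ and $L^*(v_0)$ are invariant under translations of $v_0$. They are measurable: for $L^*$, this is because ignition can be tested at countably many points, by Lemma~\ref{lem:eps0}. By ergodicity, they are almost surely constant.

\smallbreak
{\it Step 1: the case $L>L^*$.} There is $t_1\in\N$ such that, with positive probability, $u_L(t_1,\cdot)\ge(1+\sigma)/2$ in $B_{R_\sigma}$. Let $Y$ be the set of all $y\in L\Z^N$ such that this inequality holds in $y+B_{R_\sigma}$. By the ergodic theorem, almost surely, $Y$ has a positive asymptotic density in $tQ$ as $t\to+\infty$, for every cube $Q$ with rational vertices and sides parallel to the axes.

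By Assumption~\ref{ass:data}, $u(t_1,\cdot)\ge\sigma$ in $y+B_{R_\sigma}$ for all but finitely many $y\in Y$. Given $c>0$, for large $t$, every point $x$ with $|x|\le ct$ is at a distance less than $c^*(0)t/2$ from such a point $y$. Since $u(t,x)\ge\underline z_0(t-t_1,x-y)$, statement~$(ii)$ follows from~\eqref{eq:S1}.

\smallbreak
{\it Step 2: the case $L<L^*$.} Theorem~\ref{th:spreading}\,$(i)$ applies because $L^*\le L^*_\infty$. Assume now that $v_0$ has a finite range of dependence. Each $\sup u_L(n,\cdot)$, $n\in\N$, is almost surely constant. By Theorem~\ref{th:main}\,(c), there is then a deterministic $T>0$ with $\sup u_L(T,\cdot)<\theta$ almost surely. Set
$$\theta_L=L^{-N}\,\mathbb E\int_{[0,L]^N}u_L(T,x)\,dx<\theta.$$
In view of Lemma~\ref{lem:cone}, with $b=u_L$ and $\alpha^\pm=\theta_L$, it is enough to prove that, almost surely,
\begin{equation}\label{eq:conc}
\sup_{|x|\le s^2}\big|P_s[u_L(T,\cdot)](x)-\theta_L\big|\to0\ \hbox{ as }s\to+\infty.
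\end{equation}

Fix $\e>0$. Let $X(y)$ be the value at $(T,y)$ of the solution with datum $v_0(\cdot/L)\chi_{y+B_r}$. By~\eqref{eq:basic}, $|X-u_L(T,\cdot)|\le\e$ in $\R^N$ for a large deterministic $r$. The field $X$ ranges in $[0,1]$, is $L\Z^N$-stationary, and has a finite range of dependence. Its expectation is a periodic function, so that $\mathbb E\,P_sX$ converges uniformly to a constant within $\e$ of $\theta_L$.

Decompose the integral defining $P_sX(x)$ according to the cells of $L\Z^N$. The contribution of the cell $j$ lies in $[0,a_j]$, where $a_j$ is the integral of the heat kernel over that cell, and $\sum_ja_j^2\le\max_ja_j\le Cs^{-N/2}$. The cells can be divided into a fixed finite number of classes, within each of which the contributions are independent. Hoeffding's inequality then gives constants $C_1,C_2>0$, independent of $s$ and $x$, such that
$$\mathbb P\big(|P_sX(x)-\mathbb E\,P_sX(x)|>\e\big)\le C_1\,e^{-C_2s^{N/2}}.$$
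These bounds are summable over all $(s,x)\in\N\times\Z^N$ with $s\ge1$ and $|x|\le2s^2$. Moreover, the first derivatives of $P_sX(x)$ in $s$ and $x$ tend uniformly to $0$ as $s\to+\infty$. By the Borel--Cantelli lemma, the upper limit of the supremum in~\eqref{eq:conc} is almost surely at most $3\e$. As $\e>0$ is arbitrary,~\eqref{eq:conc} follows.
\end{proof}


\begin{thebibliography}{99}

\bibitem{ADHR} M. Alfaro, Y. Du, F. Hamel and L. Roques, Thresholds, fragmentation and symmetrization in parabolic equations, arXiv:2607.04807 (2026).

\bibitem{AW} D.G. Aronson and H.F. Weinberger, Multidimensional nonlinear diffusion arising in population genetics, {\it Adv. Math.} 30 (1978), 33--76.

\bibitem{BL} H. Berestycki and P.-L. Lions, Nonlinear scalar field equations, I. Existence of a ground state, {\it Arch. Ration. Mech. Anal.} 82 (1983), 313--345.

\bibitem{BNS} H. Berestycki, B. Nicolaenko and B. Scheurer, Traveling wave solutions to combustion models and their singular limits, {\it SIAM J. Math. Anal.} 16 (1985), 1207--1242.

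\bibitem{BN} H. Berestycki and L. Nirenberg, On the method of moving planes and the sliding method, {\it Bol. Soc. Brasil. Mat.} 22 (1991), 1--37.

\bibitem{CGS} L. Caffarelli, N. Garofalo and F. Seg\`ala, A gradient bound for entire solutions of quasi-linear equations and its consequences, {\it Comm. Pure Appl. Math.} 47 (1994), 1457--1473.

\bibitem{DM} Y. Du and H. Matano, Convergence and sharp thresholds for propagation in nonlinear diffusion problems, {\it J. Eur. Math. Soc.} 12 (2010), 279--312.

\bibitem{GS} Th. Gallay and S. Slijep\v{c}evi\'c, Energy flow in extended gradient partial differential equations, {\it J. Dynam. Differential Equations} 13 (2001), 757--789.

\bibitem{GH} T. Giletti and F. Hamel, Sharp thresholds between finite spread and uniform convergence for a reaction-diffusion equation with oscillating initial data, arXiv:1510.06556 (2015).

\bibitem{GNW} C. Gui, W.-M. Ni and X. Wang, On the stability and instability of positive steady states of a semilinear heat equation in $\R^n$, {\it Comm. Pure Appl. Math.} 45 (1992), 1153--1181.

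\bibitem{HS} F. Hamel and Y. Sire, Spreading speeds for some reaction-diffusion equations with general initial conditions, {\it SIAM J. Math. Anal.} 42 (2010), 2872--2911.

\bibitem{Ka} Ya.I. Kanel', Stabilization of the solutions of the equations of combustion theory with finite initial functions, {\it Mat. Sb.} 65 (1964), 398--413.

\bibitem{MP} H. Matano and P. Pol\'a\v{c}ik, Dynamics of nonnegative solutions of one-dimensional reaction-diffusion equations with localized initial data. Part I, {\it Comm. Partial Differential Equations} 41 (2016), 785--811.

\bibitem{Mo} L. Modica, A gradient bound and a Liouville theorem for nonlinear Poisson equations, {\it Comm. Pure Appl. Math.} 38 (1985), 679--684.

\bibitem{MZ1} C.B. Muratov and X. Zhong, Threshold phenomena for symmetric decreasing solutions of reaction-diffusion equations, {\it NoDEA Nonlinear Differential Equations Appl.} 20 (2013), 1519--1552.

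\bibitem{MZ2} C.B. Muratov and X. Zhong, Threshold phenomena for symmetric-decreasing radial solutions of reaction-diffusion equations, {\it Discrete Contin. Dyn. Syst.} 37 (2017), 915--944.

\bibitem{P} P. Pol\'a\v{c}ik, Threshold solutions and sharp transitions for nonautonomous parabolic equations on $\R^N$, {\it Arch. Ration. Mech. Anal.} 199 (2011), 69--97.

\bibitem{PY} P. Pol\'a\v{c}ik and E. Yanagida, On bounded and unbounded global solutions of a supercritical semilinear heat equation, {\it Math. Ann.} 327 (2003), 745--771.

\bibitem{Q} P. Quittner, Liouville theorems for scaling invariant superlinear parabolic problems with gradient structure, {\it Math. Ann.} 364 (2016), 269--292.

\bibitem{QS} P. Quittner and Ph. Souplet, Threshold, subthreshold and global unbounded solutions of superlinear heat equations, arXiv:2504.11813 (2025).

\bibitem{Zh} M. Zhou, Convergence for the porous medium equation with combustion in higher dimensions, arXiv:2607.23429 (2026).

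\bibitem{Z} A. Zlato\v{s}, Sharp transition between extinction and propagation of reaction, {\it J. Amer. Math. Soc.} 19 (2006), 251--263.

\end{thebibliography}

\end{document}
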